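\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\hcf}{\operatorname{hcf}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{A capped degree sequence version of the K\"uhn--Osthus tiling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde and Treglown found a degree sequence condition, with a linear error term $\eta n$, that forces a perfect $H$-tiling. They asked whether it can be capped at the K\"uhn--Osthus minimum degree threshold plus a constant depending only on $H$. We show that it cannot. However, for every $H$ it can be capped at that threshold plus $O(\eta^{-1/2})$, and this order of magnitude is best possible in general. Moreover, $\eta$ may be as small as $n^{-\eps}$ for some $\eps=\eps(H)>0$.
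\end{abstract}
\maketitle
\begin{center}MSC: 05C35, 05C70.\end{center}

\section{Introduction}
\subsection{Minimum degree conditions forcing tilings}
An \emph{$H$-tiling} in a graph $G$ is a family of pairwise vertex-disjoint subgraphs isomorphic to $H$. It is \emph{perfect} if no vertex of $G$ is left uncovered. Throughout, $H$ is a fixed graph with $h$ vertices and chromatic number $r\ge2$, and $G$ has $n$ vertices, where $h$ divides $n$.

By the Hajnal--Szemer\'edi theorem~\cite{hs}, minimum degree $(1-1/r)n$ forces a perfect $K_r$-tiling. Alon and Yuster~\cite{ay} extended this to all $H$ at the price of an error term $o(n)$, which Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss} reduced to a constant. For almost perfect tilings, Koml\'os~\cite{komlos} showed that $r$ may be replaced by the \emph{critical chromatic number}
\[\chi_{cr}(H):=(r-1)\frac{h}{h-\sigma(H)},\]
where $\sigma(H)$ is the least size of a colour class in a proper $r$-colouring of $H$.

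K\"uhn and Osthus~\cite{ko} determined which of the two parameters governs perfect tilings. Let $\hcf_\chi(H)$ be the highest common factor of all differences between the sizes of two classes of the same proper $r$-colouring of $H$ (and $\infty$ if all these differences vanish). Let $\hcf_c(H)$ be the highest common factor of the orders of the components of $H$. One writes $\hcf(H)=1$ if either $r\ge3$ and $\hcf_\chi(H)=1$, or $r=2$, $\hcf_c(H)=1$ and $\hcf_\chi(H)\le2$. Put $\chi^*(H):=\chi_{cr}(H)$ if $\hcf(H)=1$, and $\chi^*(H):=r$ otherwise.

\begin{thm}[K\"uhn and Osthus~\cite{ko}]\label{thm:ko}
There is a constant $C=C(H)$ such that $\delta(G)\ge(1-1/\chi^*(H))n+C$ forces a perfect $H$-tiling in $G$.
\end{thm}
They also showed that this bound is tight up to the value of $C$.

\subsection{Degree sequence conditions forcing tilings}
Let $d_1\le\dots\le d_n$ be the degree sequence of $G$. Balogh, Kostochka and Treglown~\cite{bkt} conjectured that in the Hajnal--Szemer\'edi theorem up to $n/r$ vertices may have smaller degree, provided that $d_i\ge(r-2)n/r+i$ for $i<n/r$. Li and Zhang~\cite{lz} recently proved this for triangles. For general $H$, the strongest degree sequence results we know of are due to Treglown~\cite{treg} and to Hyde and Treglown~\cite{ht}, the latter building on work with Liu~\cite{hlt}. To state them together, call a real number $\sigma$ \emph{permissible} for $H$ if either $\sigma=h/r$, or $\hcf(H)=1$ and $\sigma(H)\le\sigma\le h/r$. We always write $\omega:=(h-\sigma)/(r-1)$. For the least permissible $\sigma$ we have $\omega/h=1/\chi^*(H)$.

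\begin{thm}[Treglown~\cite{treg} for $\sigma=h/r$; Hyde and Treglown~\cite{ht} for $\sigma<h/r$]\label{thm:ht}
Let $\sigma$ be permissible for $H$, let $\eta>0$ be fixed and let $n$ be sufficiently large. If
\[d_i\ge\Big(1-\frac{\omega+\sigma}{h}\Big)n+\frac{\sigma}{\omega}i+\eta n\quad\text{for all }1\le i\le\frac{\omega n}{h},\]
then $G$ has a perfect $H$-tiling.
\end{thm}

Theorem~\ref{thm:ht} asks most vertices to exceed the threshold of Theorem~\ref{thm:ko} by $\eta n$, so neither theorem contains the other. This led to the following question.

\begin{ques}[Hyde and Treglown~{\cite[Section~2.3]{ht}}]\label{q:ht}
Let $\hcf(H)=1$ and $\sigma=\sigma(H)$. Does Theorem~\ref{thm:ht} remain true when each lower bound on $d_i$ is capped at $(1-1/\chi_{cr}(H))n+C$, for a constant $C$ that depends only on $H$?
\end{ques}

We show that the answer is no, already for $H=K_{2,3,3}$ (Proposition~\ref{prop:cap}). The obstruction is that $C$ has to grow like $\eta^{-1/2}$ as $\eta\to0$. Our main result says that this growth is sufficient. It covers every graph $H$ and every permissible $\sigma$, and it allows $\eta$ to tend to zero polynomially fast.

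\begin{thm}\label{thm:main}
Let $\sigma$ be permissible for $H$. There are $K,\eps,n_0>0$, depending only on $H$ and $\sigma$, such that the following holds. Let $n\ge n_0$ be divisible by $h$ and let $n^{-\eps}\le\eta\le1$. If the degree sequence of an $n$-vertex graph $G$ satisfies
\begin{equation}\label{eq:main}
d_i\ge\min\Big\{\Big(1-\frac{\omega+\sigma}{h}\Big)n+\frac{\sigma}{\omega}i+\eta n,\ \Big(1-\frac{\omega}{h}\Big)n+\frac{K}{\sqrt\eta}\Big\}\quad\text{for all }1\le i\le\frac{\omega n}{h},
\end{equation}
then $G$ has a perfect $H$-tiling.
\end{thm}

Taking $\eta=1$ recovers Theorem~\ref{thm:ko}. For each fixed $\eta$ we obtain Theorem~\ref{thm:ht} with its bounds capped at $(1-\omega/h)n$ plus a constant. At the other end of the range we obtain a power saving in the error term.

\begin{cor}\label{cor:power}
In Theorem~\ref{thm:ht}, the term $\eta n$ can be replaced by $n^{1-\eps}$ for some $\eps=\eps(H,\sigma)>0$.
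\end{cor}

It was shown in~\cite{treg,ht} that an error term $o(\sqrt n)$ is insufficient for many $H$. We show that no single exponent below $1$ works for all $H$ (Proposition~\ref{prop:exp}), so $\eps$ must depend on $H$. We do not determine its best value.

The proof of Theorem~\ref{thm:main} uses neither the regularity lemma nor the blow-up lemma, and it does not rely on Theorems~\ref{thm:ko} and~\ref{thm:ht}.

\medskip
Section~\ref{sec:opt} contains the extremal examples. Notation is fixed in Section~\ref{sec:not}, and auxiliary results are collected in Section~\ref{sec:aux}. In Section~\ref{sec:tool} we prove our main tool, a structural result on fractional tilings. The proof of Theorem~\ref{thm:main} is outlined in Section~\ref{sec:over} and carried out in Section~\ref{sec:proof}.

\section{On the optimality of the degree sequence condition}\label{sec:opt}
In this section $w:=\omega/h$ and $s:=\sigma/h$. Note that $1-w-s=(r-2)w$.

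\subsection{Extremal examples for Theorem~\ref{thm:main}}
The slope and the range of $i$ in~\eqref{eq:main} are discussed in~\cite[Section~2.2]{ht}. Here we consider the two error terms. Both constructions are variations on the star forest examples in~\cite{treg,ht}.

\smallskip\noindent{\bf Extremal Example 1.}
The following result shows that $K/\sqrt\eta$ has the right order for every complete multipartite graph without a singleton class for which $\sigma(H)$ is permissible. Since $\hcf(K_{2,3,3})=1$, it also answers Question~\ref{q:ht}.

\begin{prop}\label{prop:cap}
Let $H=K_{t_1,\dots,t_r}$ with $2\le t_1\le\dots\le t_r$, and let $\sigma=t_1$. There is $c>0$ such that the following holds whenever $0<\eta\le c^2$ and $n\ge\eta^{-3/2}$ is divisible by $(r-1)h$. Some $n$-vertex graph satisfies~\eqref{eq:main} with $K=c$ and has no perfect $H$-tiling.
\end{prop}
\begin{proof}
Put $C:=\lceil c/\sqrt\eta\rceil$, $\ell:=rC$, $m:=\lceil3h\eta n\rceil$ and $a:=\lfloor(sn-1)/\ell\rfloor$. If $c$ is small, then $m\ell\le8hrc\sqrt\eta\,n$ and $a\ge s\sqrt\eta\,n/(4rc)$, and we have
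\[\ell\le\eta n,\qquad m(\ell+1)\le wn/2,\qquad a\ge m\ell+2\eta n.\]
Start with the complete $r$-partite graph with classes of sizes
\[|V_1|=wn+(r-2)C+1,\qquad|V_2|=\dots=|V_{r-1}|=wn-C,\qquad|V_r|=sn-1.\]
Turn $V_r$ into a clique, and place $m$ disjoint stars with $\ell$ leaves each in $V_1$. Then delete edges between the leaves and $V_r$, so that each leaf keeps $a$ neighbours in $V_r$ and no two leaves of the same star have a common neighbour in $V_r$. Call the resulting graph $G$.

The centres of the stars and the vertices outside $V_1$ have degree at least $(1-w)n+C$. So~\eqref{eq:main} holds for $i>|V_1|-m$. All vertices other than the leaves have degree at least $(1-w)n-\ell$. This suffices for $m\ell<i\le|V_1|-m$, because for these $i$ the first term in~\eqref{eq:main} is at most $(1-w)n-(m-\ell)/h+\eta n\le(1-w)n-\ell$. Finally $\delta(G)\ge(r-2)wn-\ell+a\ge(r-2)wn+m\ell+\eta n$, which suffices for $i\le m\ell$.

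A perfect $H$-tiling would contain a copy $H'$ of $H$ with fewer than $t_1$ vertices in $V_r$. Choose a vertex outside $V_r$ from each class of $H'$. These vertices form a $K_r$, so two of them lie in $V_1$ and one lies in each of $V_2,\dots,V_{r-1}$. Each of the latter sets is independent and so meets only one class of $H'$. Hence two classes $X,Y$ of $H'$ meet $V_1$ and lie in $V_1\cup V_r$. We may assume that $X\cap V_1$ is the centre of a star and that $Y\cap V_1$ consists of leaves of that star. As $X$ has a vertex in $V_r$, we must have $|Y\cap V_1|=1$. So $H'$ has at least $2(t_1-1)\ge t_1$ vertices in $V_r$, a contradiction.
\end{proof}

\noindent{\bf Extremal Example 2.}
The next result shows that Corollary~\ref{cor:power} can require $\eps\le2/t$. It applies, for instance, to $K_{t,t+1,t+1}$, which has $\hcf=1$.

\begin{prop}\label{prop:exp}
Let $r,t\ge3$, let $H$ be a complete $r$-partite graph whose classes have size at least $t$, and let $\sigma$ be permissible. There is $c>0$ such that, for all large $n$, some $n$-vertex graph has a vertex in no copy of $H$ and satisfies
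\[d_i\ge(1-w-s)n+(s/w)i+cn^{1-2/t}\quad\text{for all }1\le i\le wn.\]
\end{prop}
\begin{proof}
Let $f:=\lceil cn^{1-2/t}\rceil$. Take disjoint sets $V_1,\dots,V_{r-2}$ with $|V_1|=N:=\lfloor wn\rfloor+rf$ and $|V_j|=\lfloor wn\rfloor-f$ for $j\ge2$. With positive probability, the random graph on $V_1$ with edge probability $N^{-2/t}/2$ is $K_{t,t}$-free and has minimum degree at least $N^{1-2/t}/4$. The latter is at least $(r+1)f$ if $c$ is small. Place such a graph on $V_1$, and leave the other sets $V_j$ independent. Let $v$ be a further vertex with neighbourhood $V_1\cup\dots\cup V_{r-2}$. Add vertices to reach $n$ in total, and make all pairs not yet specified adjacent.

Then $d(v)\ge(r-2)wn+f+1$, and all other degrees are at least $(1-w)n+f$. If $v$ were in a copy of $H$, then $N(v)$ would contain $r-1$ of its classes. Two of them would lie in $V_1$, which is impossible.
\end{proof}

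\subsection{Possible strengthenings of Theorem~\ref{thm:main}}
Our proof gives a value of $\eps$ far below the bound in Proposition~\ref{prop:exp}. Also, Proposition~\ref{prop:cap} leaves room for a lower cap for particular graphs $H$.

\begin{ques}
Does Corollary~\ref{cor:power} hold with $\eps=c/h$, where $c>0$ depends only on $r$? For which $H$ does Question~\ref{q:ht} have a positive answer?
\end{ques}

\section{Notation and definitions}\label{sec:not}
For a vertex $v$ of $G$ let $\bar N(v):=V(G)\setminus N(v)$, so that $v\in\bar N(v)$. We say that $v$ \emph{misses} the vertices of $\bar N(v)$. Put $\bar d(v):=|\bar N(v)|$ and $\bar d(v,X):=|\bar N(v)\cap X|$. A \emph{$k$-clique} is an ordered $k$-tuple of pairwise adjacent vertices, and a \emph{clique} is an $r$-clique $T=(T_1,\dots,T_r)$. A vertex \emph{fits position $i$} of $T$ if it is adjacent to $T_l$ for all $l\ne i$.

We write $K_r(t)$ for the complete $r$-partite graph with classes of size $t$. For a vector $\bx$, let $\Sigma\bx$ be the sum of its coordinates. Unit vectors are denoted by $\be_i$.

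Constants implicit in $O(\cdot)$ depend only on $H$ and $\sigma$. We write $x\ll y$ to mean that $0<x\le y^k$ for a sufficiently large constant $k=k(H,\sigma)$. In a chain of such relations the exponents are chosen from right to left. All our small parameters are fixed powers of $\eta$, and $\eta$ will be less than a constant $\eta_0$ that is chosen after the exponents. So constant factors can be absorbed into powers of $\eta$, and any requirement $1/n\ll x$ is met by making $\eps$ small.

We use a complete $r$-partite graph $B$ with class sizes $\bb=(b_1,\dots,b_r)$ and order $b$. If $H=K_r(t)$, then $B:=H$. Otherwise $b_1=\dots=b_{r-1}:=h-\sigma(H)$ and $b_r:=(r-1)\sigma(H)$. In both cases $B$ has a perfect $H$-tiling. (In the second case, take a colouring with a class of size $\sigma(H)$ and permute its other classes cyclically.)

Let $w,s$ be reals with $1/h\le s\le w$ and $(r-1)w+s=1$. We give positions $1,\dots,r-1$ \emph{weight} $w$ and position $r$ weight $s$. Let $\wt(T,X)$ be the total weight of the positions $i$ with $T_i\in X$.

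\begin{define}
A \emph{fractional tiling} of $V'\subseteq V(G)$ is a non-negative function $\phi$ on the cliques of $G[V']$ such that $\sum_T\phi(T)\wt(T,\{v\})\le1/|V'|$ for all $v\in V'$. The \emph{mass} of a set of cliques is the sum of $\phi$ over it. We call $\phi$ \emph{$\delta$-spread} if its total mass is $1-O(\delta)$ and $\phi(T)=O(\delta^{-3r}n^{-r})$ for all $T$.
\end{define}

Being $\delta$-spread is preserved when we discard mass $O(\delta)$, or permute positions of equal weight within each clique. If $\phi$ is $\delta$-spread and $X\subseteq V'$, then
\begin{equation}\label{eq:load}
\frac{|X|}{|V'|}-O(\delta)\le\sum_T\phi(T)\wt(T,X)\le\frac{|X|}{|V'|}.
\end{equation}

\section{Auxiliary results}\label{sec:aux}
\subsection{Blow-ups and almost perfect tilings}
The first lemma is a counting form of a theorem of Erd\H os~\cite{erdos}. It follows by applying Jensen's inequality once for each coordinate and discarding the at most $a^2n^{a-1}$ non-injective maps.

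\begin{lem}\label{lem:blow}
Let $a_1,\dots,a_k$ be positive integers with sum $a=O(1)$, and let $1/n\ll\rho$. If $\mathcal T$ is a set of at least $\rho n^k$ $k$-cliques of $G$, then $G$ has at least $\frac12\rho^{a_1\cdots a_k}n^a$ labelled copies of $K_{a_1,\dots,a_k}$ all of whose transversals belong to $\mathcal T$.
\end{lem}

We also need a special case of a theorem of Molloy and Reed (see~\cite[Section~2]{egj} for this formulation).

\begin{thm}[Molloy and Reed~\cite{mr}]\label{thm:mr}
Let $b\ge2$ and let $\Delta$ be sufficiently large. Suppose that a $b$-uniform hypergraph has maximum degree at most $\Delta$, and that any two vertices lie in at most $\Delta^{1/2}$ common edges. Then its edges can be partitioned into at most $\Delta+\Delta^{1-1/(2b)}\log^5\Delta$ matchings.
\end{thm}

The next proof uses conditionally independent copies of a vertex, a device from work on Sidorenko's conjecture~\cite{szegedy}.

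\begin{lem}\label{lem:round}
Let $1/n\ll\delta$ and $|V'|\ge n/2$. Let $\phi$ be a $\delta$-spread fractional tiling of $V'$ for the weights $w=b_1/b$ and $s=b_r/b$. Then $G[V']$ has a $B$-tiling covering all but $O(\delta n)$ vertices, in which each vertex in the $i$th class of a tile is the $i$th entry of a clique in the support of $\phi$.
\end{lem}
\begin{proof}
Put $N:=|V'|$. Starting from $\phi$, for $i=1,\dots,r$ in turn we replace the $i$th coordinate by $a:=b_i$ coordinates, as follows. Write the current measure as $\Phi(y,x)$, where $x$ is the coordinate to be replaced and $y\in(V')^k$ lists the others. Suppose that $\Phi\le\Lambda N^{-k-1}$, and put $\Phi(y):=\sum_x\Phi(y,x)$. Discard all $y$ with $\Phi(y)<\delta N^{-k}$, which loses mass at most $\delta$. For the remaining $y$ let
\[\Phi'(y,x_1,\dots,x_a):=\Phi(y)\prod_{j=1}^a\frac{\Phi(y,x_j)}{\Phi(y)}.\]
Then $\Phi'\le\Lambda^a\delta^{1-a}N^{-k-a}$, and the marginal of $\Phi'$ on each $(y,x_j)$ is at most $\Phi$.

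We end with a measure on homomorphisms from $B$ to $G[V']$, of total mass $1-O(\delta)$ and with values at most $\delta^{-O(1)}N^{-b}$. Its marginal on any vertex of the $i$th class is at most the $i$th marginal of $\phi$. The non-injective maps have mass at most $\delta$.

For each $b$-set $e$, let $p_e$ be $N/b$ times the mass of the maps with image $e$. For all distinct $u,v$ we have
\[\sum_{e\ni v}p_e\le1,\qquad\sum_{e\ni u,v}p_e\le\frac{\delta^{-O(1)}}{N}\le N^{-1/2},\qquad\sum_ep_e\ge(1-O(\delta))\frac Nb.\]
Keep each $e$ independently with probability $N^{1/2}p_e$. By Chernoff's bound, with high probability the resulting hypergraph has at least $(1-O(\delta))N^{3/2}/b$ edges and satisfies the hypothesis of Theorem~\ref{thm:mr} with $\Delta:=(1+\delta)N^{1/2}$. The largest of the matchings given by that theorem is the required tiling.
\end{proof}

\subsection{Tilings in complete multipartite graphs}
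A \emph{colour vector} lists the class sizes of a proper colouring of $H$ with colours $1,\dots,r$. Let $\bb^i$ be obtained from $\bb$ by exchanging coordinates $i$ and $r$. Each $\bb^i$ is a sum of colour vectors. The next lemma is in the spirit of the results on complete multipartite graphs in~\cite{ko}.

\begin{lem}\label{lem:colour}
If $\hcf(H)=1$, then there is a constant $K_0\ge0$ with the following property. If $\bx\in\mathbb Z^r$, $h\mid\Sigma\bx$ and $x_i\le(b_1/b)\Sigma\bx-K_0$ for all $i$, then $\bx$ is a sum of colour vectors.
\end{lem}
\begin{proof}
Let $\mathcal L$ be the lattice generated by the colour vectors. We first show that $\mathcal L$ contains every $\be_i-\be_j$. If $r\ge3$, exchanging two colours shows that $d(\be_i-\be_j)\in\mathcal L$ for each difference $d$ between two class sizes of a colouring, and these $d$ have highest common factor $1$. If $r=2$, exchanging the colours on one component shows that $d(\be_1-\be_2)\in\mathcal L$, where $d$ is the difference between the sides of that component. The highest common factor of these $d$ divides $\hcf_\chi(H)\le2$. It is odd, because some component has odd order, and so it is $1$. Hence $\mathcal L=\{\bx\in\mathbb Z^r:h\mid\Sigma\bx\}$.

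As $\hcf(H)=1$ we have $b_r<b_1$, and every $\by\in\mathbb R^r$ satisfies
\[\by=\sum_{i=1}^r\frac{(b_1/b)\Sigma\by-y_i}{b_1-b_r}\,\bb^i.\]
So the $\bb^i$ form a basis of $\mathbb R^r$ and generate a sublattice of finite index in $\mathcal L$. In each coset of this sublattice, fix a representative that is a sum of colour vectors. Subtracting the appropriate representative from $\bx$ leaves an integer combination of the $\bb^i$. By the displayed formula, its coefficients are non-negative if $K_0$ is large.
\end{proof}

\subsection{Finding stars}
The term $\eta^{-1/2}$ in Theorem~\ref{thm:main} comes from the following lemma.

\begin{lem}\label{lem:star}
Let $\eta\le(48bh)^{-2}$ and $C:=48bh/\sqrt\eta$. Let $Z,Y\subseteq V(G)$ with $|Z|\ge\eta n/4$, and suppose that at least $C|Z|/3$ pairs in $Z\times Y$ are adjacent. Let $\Omega_v$, for $v\in Y$, be subsets of a finite measure space of total mass at most $1$. Suppose that all but $2\sqrt\eta\,n$ of them have mass at least $\sqrt\eta/(2h)$. Then one of the following holds:
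\begin{itemize}
\item[(a)] some $v\in Y$ has $b$ neighbours in $Z$;
\item[(b)] some $z\in Z$ has $b$ neighbours $v_1,\dots,v_b\in Y$ such that $\bigcap_i\Omega_{v_i}$ has mass at least $\eta^{b+1}$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that (a) fails. Then the vertices $v$ for which $\Omega_v$ has mass below $\sqrt\eta/(2h)$ account for at most $2b\sqrt\eta\,n\le C|Z|/6$ adjacent pairs. So some $z\in Z$ has $p:=\lceil C/6\rceil\le1/\eta$ neighbours among the other vertices of $Y$. The masses of their $p$ sets sum to at least $b$. Points in fewer than $b$ of these sets contribute at most $b-1$ to the sum, so the remaining points have mass at least $1/p$. Hence some $b$ of the sets intersect in mass at least $p^{-b-1}$.
\end{proof}

\section{A tool for the proof of Theorem~\ref{thm:main}}\label{sec:tool}
In this section $w,s$ are any weights as in Section~\ref{sec:not}, we assume $0<\eta\le1$, and all constants depend only on $h$.

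\begin{define}
Let $F$ be an $m$-vertex graph in which each vertex is labelled \emph{big} or \emph{small}. We call $F$ a \emph{$(w,\eta,\theta)$-graph} if $\bar d(v)\le(w+\theta)m$ for every big $v$, and every non-empty set $X$ of small vertices contains a vertex $v$ with
\[\bar d(v)+(s/w)|X|\le(w+s-\eta)m.\]
A set $A\subseteq V(F)$ is a \emph{$\xi$-barrier} if $|A|\ge(w-\xi)m$ and at most $\xi m^r$ cliques have two or more entries in $A$.
\end{define}

We show that barriers are the only obstruction to fractional tilings of such graphs. Form $F^*$ from $F$ by adding a vertex $*$ that is adjacent to every vertex, including itself. Thus $*$ may occur repeatedly in a clique of $F^*$. Let $\mu(F)$ be the least total mass of a non-negative function $\psi$ on the cliques of $F^*$ such that
\[\sum_T\psi(T)\wt(T,\{v\})=1\quad\text{for all }v\in V(F).\]
Such functions exist, and $\sum_T\psi(T)\wt(T,\{*\})=\mu(F)-m$ for an optimal one.

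\begin{lem}\label{lem:lp}
Let $F$ be a $(w,\eta,\theta)$-graph on $m$ vertices, where $\theta/\eta$ is sufficiently small. If $\mu:=\mu(F)>m$, then there is a big vertex $x$ with $\bar d(x)\ge w\mu$ such that only $O(\theta m^r)$ cliques of $F$ have two or more entries in $\bar N(x)$.
\end{lem}
\begin{proof}
Let $\psi$ be optimal. By linear programming duality there is $z:V(F^*)\to\mathbb R$ with $z(*)=0$ and $\sum_vz(v)=\mu$ such that every clique $T$ of $F^*$ satisfies
\begin{equation}\label{eq:dual}
w\,z(T_1)+\dots+w\,z(T_{r-1})+s\,z(T_r)\le1,
\end{equation}
with equality on the support of $\psi$. We may assume that $z\ge0$. Indeed, $\max\{z,0\}$ also satisfies~\eqref{eq:dual}, since any entry of a clique can be replaced by $*$.

We choose pairwise adjacent big vertices $x_1,x_2,\dots$ one at a time. Suppose that $x_1,\dots,x_k$ have been chosen, where $0\le k\le r-1$. Let $N_k$ be their common neighbourhood in $F^*$, and put $z_i:=z(x_i)$ for $i\le k$. Call a clique in the support of $\psi$ \emph{$k$-good} if each $x_i$ misses exactly one of its entries, these $k$ entries occupy distinct positions of weight $w$, and the entry missed by $x_i$ has value $z_i$. The other entries and positions are called \emph{residual}. Let $\mu_k$ be the mass of the $k$-good cliques. We maintain that $\mu-\mu_k=O(\theta m)$, which is trivial for $k=0$.

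The residual entries of a $k$-good clique lie in $N_k$. They have total weight $1-kw$, and the weighted sum of their values is $\rho_k:=1-w(z_1+\dots+z_k)\ge0$. By~\eqref{eq:dual}, no choice of pairwise adjacent vertices of $N_k$ for the residual positions gives a larger weighted sum.

Let $z_{k+1}$ be the maximum of $z$ on $N_k$, and stop if $(1-kw)z_{k+1}\le\rho_k$. We do not stop at $k=0$, because $\mu>m$. We must stop if $k=r-1$, because then only one position is residual.

Suppose that we do not stop. Let $X\subseteq N_k\setminus\{*\}$ be the set on which the maximum is attained. Consider $x\in X$ and a $k$-good clique $T$. Not all residual entries of $T$ lie in $X$. Consequently, if $s<w$ then $T_r\notin X$, as otherwise exchanging two residual entries would increase the weighted sum. If $x$ is adjacent to all residual entries except possibly one, then $x$ can replace that entry, which therefore lies in $X$. So there are two possibilities:
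\begin{itemize}
\item $x$ misses exactly one residual entry, and this entry lies in $X$ and has weight $w$;
\item $x$ misses two or more residual entries, of total weight at least $w+s$.
\end{itemize}
Cliques of the first kind have mass at most $|X|/w$. Since $\bar d(x)=\sum_T\psi(T)\wt(T,\bar N(x))$, we get
\[\bar d(x)+(s/w)|X|\ge(w+s)\mu_k>(w+s-\eta)m\quad\text{for all }x\in X.\]
Hence $X$ contains a big vertex, which we take as $x_{k+1}$. It misses weight at least $w$ in every $k$-good clique, and at least $w+s$ in those that are not $(k+1)$-good. So
\[(w+\theta)m\ge\bar d(x_{k+1})\ge w\mu_k+s(\mu_k-\mu_{k+1}).\]
This gives $\mu-\mu_{k+1}=O(\theta m)$. For $k=0$ it also gives $\bar d(x_1)\ge w\mu$.

Now suppose that we stop at $k$, where $1\le k\le r-1$. Then $(1-kw)z_{k+1}=\rho_k$, and all residual entries of $k$-good cliques have value $z_{k+1}$. As we did not stop at $k-1$, we have $(1-kw)z_k>\rho_k$. Hence $z_1\ge\dots\ge z_k>z_{k+1}$. Call a vertex of $F$ \emph{normal} if it lies in a $k$-good clique. All but $\mu-\mu_k=O(\theta m)$ vertices are normal. A normal vertex either misses no $x_i$ and has value $z_{k+1}$, or misses exactly one $x_i$ and has value $z_i$.

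It remains to show that no clique $Q$ of normal vertices has two entries in $\bar N(x_1)$. Suppose that $Q$ does. Add to $Q$ each $x_i$ that misses none of its entries. We obtain a complete subgraph on at least $r$ vertices, all of value at least $z_{k+1}$. It contains distinct vertices of values $z_1,\dots,z_k$ and a further vertex of value $z_1$. Put these in positions $1,\dots,k+1$, and fill the other positions from the same subgraph. The left side of~\eqref{eq:dual} is then at least $1+s(z_1-z_{k+1})>1$, a contradiction.
\end{proof}

Averaging over small random subgraphs turns this into a statement about spread fractional tilings. Sampling is used for related purposes in~\cite{afhrrs,lang}.

\begin{lem}\label{lem:spread}
There is $c=c(h)$ such that the following holds whenever $0<\delta\le\theta\le\eta/c$. Let $G$ be a $(w,\eta,0)$-graph on $n$ vertices, and let $V'\subseteq V(G)$ with $|V'|\ge(1-\theta)n$. Suppose that there is no big $x\in V'$ such that $\bar d(x,V')>(w+\delta)|V'|$ and $\bar N(x)$ is a $c\theta$-barrier in $G$. Then $V'$ has a $\delta$-spread fractional tiling.
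\end{lem}
\begin{proof}
For a vertex $v$, let $S_v$ be the set of small vertices of degree at most $d(v)$. If $v$ is small, then $\bar d(v)+(s/w)|S_v|\le(w+s-\eta)n$.

Put $m:=\lceil\delta^{-3}\rceil$, and choose $v_1,\dots,v_m\in V'$ independently and uniformly. Let $F$ be the graph on $\{1,\dots,m\}$ in which $ij$ is an edge if $v_iv_j\in E(G)$. Give $i$ the label of $v_i$. Call the sample \emph{good} if, for each $i$, the following three densities in the sample are within $\delta$ of their values in $V'$: that of $\bar N(v_i)$, that of $S_{v_i}$, and that of the cliques with two or more entries in $\bar N(v_i)$ among all $r$-tuples. Condition on $v_i$ and apply the bounded differences inequality. This shows that the sample is good with probability at least $1-\delta$.

For a good sample, $F$ is a $(w,\eta/2,3\theta)$-graph. (Given a set $X$ of small vertices of $F$, consider the $i\in X$ that maximises $d_G(v_i)$.) Moreover $\mu(F)\le(1+2\delta/w)m$. Indeed, otherwise Lemma~\ref{lem:lp} yields a big vertex $v_i$ with $\bar d(v_i,V')>(w+\delta)|V'|$ for which $\bar N(v_i)$ is an $O(\theta)$-barrier in $G$.

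For each good sample take an optimal $\psi$ and discard the cliques containing $*$, which have mass $O(\delta m)$. Divide by $m$ and push the result forward to $G$ along $i\mapsto v_i$. For other samples take the zero function. Let $\phi$ be the expectation of this random function. Its total mass is $1-O(\delta)$. For $v\in V'$,
\[\sum_T\phi(T)\wt(T,\{v\})\le\frac1m\,\mathbb E\,|\{i:v_i=v\}|=\frac1{|V'|}.\]
Finally $\psi\le1/w$ on cliques without $*$, so $\phi(T)\le m^{r-1}/(w|V'|^r)=O(\delta^{-3r}n^{-r})$.
\end{proof}

\section{Proof overview}\label{sec:over}
We take a maximal family of disjoint barriers $A_1,\dots,A_q$, possibly with $q=0$, and call the rest of the graph $D$. Most of our tiles will be copies of $B$ with one large class in each $A_j$ and all other classes in $D$. In contrast to the minimum degree setting, most vertices of $A_j$ may miss much of the rest of the graph. However, each $A_j$ contains a set $Z_j$ of at least $\eta n/3$ vertices that are joined to almost everything outside $A_j$, and this is enough.

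We first remove some tiles with an extra vertex in $A_j$, until $A_j$ is smaller than its fair share by about $\eta^{-1/2}$. As in~\cite{kss,ko}, these tiles come from stars inside $A_j$. Next we partition the vertices into classes of interchangeable vertices. Each $A_j$ is a single class, and $D$ splits into $O(\log(1/\eta))$ classes. We set aside an absorbing set, and cover almost everything else using Lemmas~\ref{lem:spread} and~\ref{lem:round}. Correcting the divisibility in one class uses up a bounded amount of the room we created in the $A_j$, so the leftover can be absorbed.

The absorbing method goes back to R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}. We use it with reachability~\cite{lm} and lattices of index vectors~\cite{km,han}. Counting the vertices that a given vertex can replace is the basic step of~\cite{treg,hlt}, and linear programming duality was applied to tilings in~\cite{ms,hhp}.

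\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Setting up}
Put $w:=\omega/h$, $s:=\sigma/h$ and $V:=V(G)$. We distinguish the \emph{critical} case $\sigma=\sigma(H)<h/r$, the \emph{intermediate} case $\sigma(H)<\sigma<h/r$, and the \emph{balanced} case $\sigma=h/r$. In the first two cases $\hcf(H)=1$.

In the balanced case we may assume that $H=K_r(t)$ with $t\ge2$. Indeed, $K_r(h)$ has a perfect $H$-tiling. By~\eqref{eq:main} we have $\sum_id_i\ge(1-1/r-1/r^2)n^2-O(n)$, so $G$ contains $K_r(h)$ by the Erd\H os--Stone theorem~\cite{es}. Hence we can delete fewer than $r$ copies of $H$ to make the order of $G$ divisible by $rh$. This lowers each $d_i$ by at most $rh$, which is compensated by halving $\eta$ and adjusting $K$ and $\eps$. Thus $w=b_1/b$ and $s=b_r/b$ except in the intermediate case.

It suffices to prove the theorem for $\eta\le\eta_0$ with $K=48bh$, where $\eta_0$ is a small constant. The whole range then follows on replacing $K$ by $K/\sqrt{\eta_0}$. Put $C:=48bh/\sqrt\eta$, and fix parameters
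\[1/n\ll\xi_0\ll\xi_1\ll\dots\ll\xi_{r+1}\ll\alpha\ll\eta.\]

Call a vertex $v$ \emph{big} if $\bar d(v)\le wn-C$, and \emph{small} otherwise. Its \emph{surplus} is
\[\sur(v):=(w+s)n-\bar d(v)=d(v)-(r-2)wn.\]
Any set of $i$ vertices contains one of degree at least $d_i$, so~\eqref{eq:main} gives the following.
\begin{itemize}
\item[(G1)] At most $(w-\eta/2)n$ vertices are small.
\item[(G2)] Every non-empty set $X$ contains a big vertex or a vertex $v$ with $\sur(v)\ge(s/w)|X|+\eta n$.
\item[(G3)] Big vertices have surplus at least $sn$, all vertices have surplus at least $\eta n$, and all but $\sqrt\eta\,n$ vertices have surplus at least $s\sqrt\eta\,n$.
\end{itemize}
In particular $G$ is a $(w,\eta,0)$-graph.

\begin{claim}\label{cl:edge}
If $x$ is big and $u\in N(x)$, then at least $(\eta n)^{r-2}$ cliques begin with $(x,u)$.
\end{claim}
\begin{proof}
Choose entries $3,\dots,r$ in turn, taking big vertices for all but the last. When we choose entry $i$, the earlier entries have at least $(r-i)wn+\eta n$ common neighbours. If $i<r$, then at least $\eta n$ of these are big, by (G1).
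\end{proof}

By Lemma~\ref{lem:spread} with $V'=V$ and $\theta=\delta=\alpha$, there is an $\alpha$-spread fractional tiling $\phi$ of $V$. We say that \emph{almost every} clique has a property if the exceptions have $\phi$-mass $O(\alpha)$. Put
\[g(v,T):=\max\{0,\ w+s-\wt(T,\bar N(v))\}.\]
Then $g(v,T)\le1$, and $g(v,T)>0$ only if $v$ fits some position of $T$. By~\eqref{eq:load},
\begin{equation}\label{eq:gain}
\sum_T\phi(T)g(v,T)\ge\sur(v)/n-O(\alpha).
\end{equation}
Both~\eqref{eq:gain} and the next claim hold for every $\alpha$-spread fractional tiling of $V$.

\subsection{Separating the barriers}
Call a vertex $v$ of a $\xi$-barrier $A$ \emph{typical for $A$} if at most $\sqrt\xi\,n^{r-1}$ cliques contain both $v$ and another vertex of $A$. All but $r\sqrt\xi\,n$ vertices of $A$ are typical.

\begin{claim}\label{cl:bar}
Let $A$ be a $\xi$-barrier, where $\xi\le\xi_{r+1}$.
\begin{itemize}
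\item[(i)] Almost every clique has exactly one entry in $A$, and this entry has weight $w$.
\item[(ii)] If $v$ is typical for $A$, then in almost every clique $v$ fits no position other than that of this entry.
\item[(iii)] Let $\emptyset\ne X'\subseteq X\subseteq A$, where $|X\setminus X'|\le\alpha n$ and all vertices of $X'$ are typical for $A$. Suppose that each $v\in X'$, in almost every clique $T$, fits only positions $i$ with $T_i\in X$. Then $|X|\ge(w-O(\alpha))n$.
\end{itemize}
\end{claim}
\begin{proof}
The cliques with two or more entries in $A$ have mass $O(\xi\alpha^{-3r})\le\alpha$. All other cliques have $\wt(T,A)\in\{0,s,w\}$, while $\sum_T\phi(T)\wt(T,A)\ge w-O(\alpha)$ by~\eqref{eq:load}. This proves (i).

Suppose that $v$ fits position $i$ of $T$ and that $T_l\in A$ for some $l\ne i$. Replacing $T_i$ by $v$ gives a clique containing $v$ and another vertex of $A$. So there are at most $\sqrt\xi\,n^r$ such $T$, and (ii) follows.

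For (iii), let $v\in X'$. By (i) and (ii), for almost every $T$, either $g(v,T)=0$, or $v$ misses exactly one entry, which has weight $w$ and lies in $X$. In both cases $g(v,T)\le(s/w)\wt(T,X)$. Hence $\sur(v)\le(s/w)|X|+O(\alpha n)$ by~\eqref{eq:load} and~\eqref{eq:gain}. By (G2), $X'$ must contain a big vertex. This vertex has surplus at least $sn$, and (iii) follows.
\end{proof}

In the intermediate case put $q:=0$. Otherwise let $q\le r$ be maximal such that $G$ has $q$ disjoint $\xi_q$-barriers, and fix such barriers $A^0_1,\dots,A^0_q$. Note that $q=r$ is possible only in the balanced case. Since the gaps between the $\xi_i$ are large, we can choose further parameters with
\begin{equation}\label{eq:hier}
\xi_q\ll\zeta\ll\delta\ll\nu\ll\lambda\ll\gamma\ll\beta\ll\xi_{q+1}.
\end{equation}

Let $Z^0_j$ be the set of big vertices that are typical for $A^0_j$. It is non-empty by (G1). By Claim~\ref{cl:edge}, each vertex of $Z^0_j$ has at most $\zeta^2n/2$ neighbours in $A^0_j$, and hence misses at most $\zeta^2n$ vertices outside $A^0_j$. In particular $|A^0_j|\le(w+\zeta^2)n$. Call $v$ \emph{exceptional} if, for some $j\le q$, one of the following holds:
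\begin{itemize}
\item $v\in A^0_j$, and $v$ is not typical for $A^0_j$ or has more than $\zeta n$ neighbours in $Z^0_j$;
\item $v\notin A^0_j$, and $v$ misses more than $\zeta n$ vertices of $Z^0_j$.
\end{itemize}
If $q=r$, we also declare all vertices outside the barriers to be exceptional. The set $V_0$ of exceptional vertices has size $O(\zeta n)$. Put $Z_j:=Z^0_j\setminus V_0$ and $D':=V\setminus(V_0\cup A^0_1\cup\dots\cup A^0_q)$.

Discard from $\phi$ the cliques that meet $V_0$ or fail Claim~\ref{cl:bar}(i) for some $A^0_j$. Then permute positions of weight $w$ so that $T_j\in A^0_j$ for all $j\le q$. The result, still called $\phi$, is $\alpha$-spread.

We now partition $V$ into \emph{parts} $A_1,\dots,A_q,D$. Position $j\le q$ \emph{belongs to} $A_j$, and the positions $i>q$ belong to $D$. Put $A^0_j\setminus V_0$ into $A_j$, and put $D'$ into $D$. By~\eqref{eq:gain} and (G3), for each $v\in V_0$ there is a position that $v$ fits in cliques of mass at least $\eta/2r$. Put $v$ into the part to which this position belongs.

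Call a clique \emph{aligned} if each entry lies in the part to which its position belongs. Define aligned copies of $B$ in the same way, with classes in place of entries. Then $\phi$ is supported on aligned cliques that avoid $V_0$. Moreover, the following hold for all $j\le q$.
\begin{itemize}
\item[(A1)] $|A_j|=wn\pm O(\zeta n)$. The set $Z_j$ consists of the big vertices in $A_j\setminus V_0$, and $|Z_j|\ge\eta n/3$. Each vertex of $Z_j$ misses $O(\zeta n)$ vertices outside $A_j$.
\item[(A2)] Let $v\notin V_0$. If $v\in A_j$, then $v$ has at most $\zeta n$ neighbours in $Z_j$. If $v\notin A_j$, then $v$ misses at most $\zeta n$ vertices of $Z_j$.
\item[(A3)] Each $v\in A_j$ fits position $j$ in cliques of mass at least $\eta/2r$. If $v\notin V_0$, then this mass is at least $\sur(v)/n-O(\alpha)$.
\end{itemize}
Here (A3) uses~\eqref{eq:gain} and Claim~\ref{cl:bar}(ii). Choosing greedily using (A1) and (A2), and using the maximality of $q$, we get two more properties.
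\begin{itemize}
\item[(A4)] Any $O(1)$ vertices of $D'$ have at least $(\eta n/4)^q$ $q$-cliques from $Z_1\times\dots\times Z_q$ in their common neighbourhood.
\item[(A5)] Except in the intermediate case, $D'$ contains no $\xi_{q+1}$-barrier.
\end{itemize}

\begin{claim}\label{cl:nobar}
Except in the intermediate case, $\bar N(x)$ is not a $\beta$-barrier for any $x\in D'$.
\end{claim}
\begin{proof}
Suppose that $A:=\bar N(x)$ is one. By (A5), $|A\cap D'|<(w-\xi_{q+1})n$. So $X:=A\cap A^0_j$ has size at least $\xi_{q+1}n/2r$ for some $j\le q$. Let $X'$ consist of the vertices of $X$ that are typical for both $A$ and $A^0_j$. Then $X'\ne\emptyset$ and $|X\setminus X'|\le\alpha n$. By Claim~\ref{cl:bar}(ii), applied to both barriers, the hypothesis of Claim~\ref{cl:bar}(iii) holds. So $|X|\ge(w-O(\alpha))n$. Hence $x$ misses all but $O(\alpha n)$ vertices of $Z_j$, contradicting (A2).
\end{proof}

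\subsection{Correcting the sizes of the barriers}\label{sec:crown}
A \emph{$j$-crown} is an aligned copy of $B$ together with a further vertex of $A_j$, its \emph{apex}, that is adjacent to the whole copy. Put
\[J_j:=\max\{0,\lceil|A_j|-wn+C/2\rceil\}=O(\zeta n).\]

\begin{claim}\label{cl:crown}
There is a family of disjoint crowns that contains $J_j$ $j$-crowns for each $j\le q$.
\end{claim}
\begin{proof}
We find the crowns one at a time. Let $R$ be the set of vertices used so far, so $|R|=O(\zeta n)$. Consider a star with $b$ leaves in $A_j\setminus R$. Call it \emph{useful} if the cliques in which all its vertices outside $Z_j$ fit position $j$ have mass at least $\eta^{b+1}$.

A useful star gives a new $j$-crown. Indeed, as $\phi$ is $\alpha$-spread, these cliques yield at least $2\gamma n^{r-1}$ tuples $(T_l)_{l\ne j}$. By (A1), at least half of the tuples avoid $R$ and lie in the common neighbourhood of the whole star. Lemma~\ref{lem:blow} then gives a $j$-crown whose apex is the centre, whose $j$th class consists of leaves, and whose other classes avoid $R\cup V_0$. Note that, by (A3), every star with all its leaves in $Z_j$ is useful.

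Let $Y_j$ be the set of vertices in $A_j$ with at least $\eta^2n$ neighbours in $Z_j$. By (A2), $Y_j\subseteq V_0$. Put $J'_j:=\max\{0,J_j-|Y_j|\}$. We first find $J'_j$ $j$-crowns avoiding $Y_j$ for each $j$, treating the indices in increasing order of $J'_j$. So while we treat $j$, we have $|R|\le r(b+1)J'_j$.

Suppose that another $j$-crown is needed, and put $Z:=Z_j\setminus R$ and $Y:=A_j\setminus(Y_j\cup R)$. Then $|Z|\ge\eta n/4$. Each $z\in Z$ is big, so its number of neighbours in $A_j\setminus Y_j$ is at least
\[|A_j|-wn+C-|Y_j|\ge J'_j+C/2-1.\]
At most $|R|\eta^2n\le J'_j|Z|$ edges join $Z$ to $R\cap A_j\setminus Y_j$. Hence at least $C|Z|/3$ pairs in $Z\times Y$ are adjacent. Let $\Omega_v$ be the set of cliques in which $v$ fits position $j$. By (A3) and (G3), Lemma~\ref{lem:star} applies, and both of its outcomes give a useful star.

The crowns found so far avoid $Y_1\cup\dots\cup Y_q$. Every vertex of $Y_j$ has $b$ neighbours in $Z_j\setminus R$. So we can complete the family greedily, using $J_j-J'_j$ vertices of each $Y_j$ as apexes.
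\end{proof}

If we delete a vertex from any class of a crown and put the apex in its place, we obtain a copy of $B$. If $q<r$, do this with class $r$ in every crown. Let $U$ be the vertex set of the resulting copies of $B$. Then
\begin{equation}\label{eq:room}
|A_j\setminus U|\le w|V\setminus U|-C/2\quad\text{for all }j\le q.
\end{equation}
If $q=r$, use only $\max\{0,|A_j|-n/r\}$ of the $j$-crowns for each $j$. Delete from class $i$ in exactly $\max\{0,n/r-|A_i|\}$ of the crowns used, for each $i$. Defining $U$ as before, we now have
\begin{equation}\label{eq:equal}
|A_j\setminus U|=|V\setminus U|/r\quad\text{for all }j\le r.
\end{equation}
In both cases $|U|=O(\zeta n)$.

\subsection{Classes of interchangeable vertices}
Define a graph $\Gamma$ on $V$ as follows. Let $u\ne v$ lie in the same part, and let position $i$ belong to this part. Join $u$ and $v$ if there are at least $\gamma n^{r-1}$ aligned cliques $T$ such that $T_i=u$ and $v$ fits position $i$. This relation is symmetric and does not depend on the choice of $i$. By (A4):
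\begin{itemize}
\item[($*$)] distinct $u,v\in D'$ are joined in $\Gamma$ if $D'\cap N(u)\cap N(v)$ contains at least $\sqrt\gamma\,n^{r-q-1}$ $(r-q-1)$-cliques.
\end{itemize}
In particular, if $q=r-1$ then $\Gamma[D']$ is complete.

Let position $i$ belong to the part containing $v$. For $v\notin D'$, say that $v$ \emph{suits} position $i$ of $T$ if it fits that position. For $v\in D'$, say that $v$ suits position $i$ if it is adjacent to $T_l$ for all $l>q$ with $l\ne i$. By the definition of $\Gamma$ and ($*$), at most $\sqrt\gamma\,n^r$ cliques $T$ in the support of $\phi$ are such that $v$ suits position $i$ but $T_i\notin N_\Gamma(v)\cup\{v\}$. These have mass at most $\alpha$.

If $v\in D'$ and $g(v,T)>0$, then $v$ suits some position of $T$. So by~\eqref{eq:gain}, (A3) and the placement of $V_0$, every vertex suits some position in cliques of mass at least $\eta/2r$. By~\eqref{eq:load} it follows that $\Gamma$ has minimum degree at least $\eta^2n$.

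Choose a partition $\cP$ of $V$ into \emph{classes} that minimises
\[|\{\text{edges of }\Gamma\text{ between different classes}\}|+\lambda\sum_{P\in\cP}|P|^2.\]
(This is the objective of the constant Potts model~\cite{tvn}.) It has the following properties.
\begin{itemize}
\item[(P1)] At most $\lambda n^2$ edges of $\Gamma$ join different classes.
\item[(P2)] $e_\Gamma(X,P\setminus X)\ge2\lambda|X||P\setminus X|$ whenever $X\subseteq P\in\cP$. In particular, each class lies inside one part.
\item[(P3)] Every vertex has at least $\eta^5n$ $\Gamma$-neighbours in its own class. In particular, $|\cP|\le\eta^{-5}$.
\end{itemize}
For (P1), compare $\cP$ with the trivial partition. For (P2), compare it with the partition in which $P$ is split. For (P3), note that by (P1) at most $4\lambda n/\eta^2$ vertices lie in classes of size below $\eta^2n/2$, and there are at most $2/\eta^2$ other classes. So every vertex $v$ has at least $\eta^4n/4$ $\Gamma$-neighbours in some class. Moving $v$ to that class does not improve $\cP$, so $v$ has at least $\eta^4n/4-2\lambda n$ $\Gamma$-neighbours in its own class.

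Call $v$ \emph{settled} if $v\notin V_0$ and $v$ has at most $\sqrt\lambda\,n$ $\Gamma$-neighbours outside its class. All but $3\sqrt\lambda\,n$ vertices are settled, so at least half of each class is settled. By the above:
\begin{itemize}
\item[(P4)] If $v\in P$ is settled, then in almost every clique $T$ it suits only positions $i$ with $T_i\in P$.
\end{itemize}

\begin{claim}\label{cl:classes}
Each $A_j$ is a single class, and $|\cP|=O(\log(1/\eta))$. In the balanced case, each class $P\subseteq D$ has size at least $(w-O(\alpha))n$, and so contains at least $\eta n/3$ big vertices of $D'$.
\end{claim}
\begin{proof}
Let $P\subseteq A_j$ be a class. By (P4) and Claim~\ref{cl:bar}(ii), we may apply Claim~\ref{cl:bar}(iii) with $X:=P\cap A^0_j$ and with $X'$ the set of settled vertices of $P$. This gives $|P|>|A_j|/2$, so $A_j$ is a single class.

Now let $P\subseteq D$ be a class and let $v\in P$ be settled. By (P4), $g(v,T)\le\wt(T,P)/s$ for almost every $T$. Hence $\sur(v)\le|P|/s+O(\alpha n)\le2|P|/s$. List the classes in $D$ as $P_1,P_2,\dots$ in increasing order of size, and put $n_i:=|P_1|+\dots+|P_i|$. By (G2) and (G3), some settled vertex of $P_1\cup\dots\cup P_i$ has surplus at least $sn_i/2$. So $|P_i|\ge s^2n_i/4$, and therefore $n_i\ge(1+s^2/4)n_{i-1}$. Since $n_1\ge\eta^5n$, there are $O(\log(1/\eta))$ classes.

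Finally, consider the balanced case. If $q=r-1$, then $\Gamma[D']$ is complete, so $|P|\ge|D'|-\sqrt\lambda\,n$ as required. If $q\le r-2$, then $g(v,T)$ is at most $w$ times the number of positions of $T$ that $v$ suits. So $g(v,T)\le\wt(T,P)$ for almost every $T$, and $\sur(v)\le|P|+O(\alpha n)$ for all settled $v\in P$. By (G2), one of these vertices is big, which gives $|P|\ge(w-O(\alpha))n$. The statement about big vertices follows from (G1).
\end{proof}

\subsection{The classes in the balanced case}
In this subsection we are in the balanced case with $q<r$. Put $k:=r-q$, so that $|D'|=kwn\pm O(\zeta n)$. By (A5), every subset of $D'$ of size at least $(w-O(\zeta))n$ spans at least $\xi_{q+1}n^2/(2r^2)$ edges.

\begin{claim}\label{cl:big}
For each class $P\subseteq D$, there are at least $\gamma n^{r+1}$ $(r+1)$-cliques in $A_1\times\dots\times A_q\times P^{k+1}$.
\end{claim}
\begin{proof}
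By (A4), it suffices to find $\beta^2n^{k+1}$ $(k+1)$-cliques in $P\cap D'$. If $k=1$, then $P=D$ by Claim~\ref{cl:classes}, and $D'$ spans enough edges.

Let $k\ge2$, and let $x_1\in D'$ be big. Any $i$ big vertices have at least $(k-i)wn-O(\zeta n)$ common neighbours in $D'$. So by (G1) we can extend $x_1$ to a $(k-1)$-clique of big vertices in $D'$ in at least $(wn)^{k-2}$ ways. We can then add any edge from its common neighbourhood in $D'$. Hence
\begin{equation}\label{eq:many}
\text{each big vertex of $D'$ begins at least $\beta n^k$ $(k+1)$-cliques in $D'$.}
\end{equation}
Two vertices of $D'$ in different classes either form one of the edges counted in (P1), or fail the condition in ($*$). Therefore
\begin{equation}\label{eq:few}
\text{only $O(\sqrt\gamma\,n^{k+1})$ of the $(k+1)$-cliques in $D'$ meet two different classes.}
\end{equation}
As $P\cap D'$ contains at least $\eta n/3$ big vertices, the claim follows.
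\end{proof}

\begin{claim}\label{cl:two}
Suppose that $q=0$ and $|\cP|>1$. Then $r=2$ and $|\cP|=2$. Moreover, for one of the two classes, there are $h$ disjoint copies of $H$ that each have exactly one vertex in this class.
\end{claim}
\begin{proof}
Suppose that $r\ge3$. Any two big vertices have at least $(r-2)wn$ common neighbours. Choosing $r-3$ big vertices and then an edge, as above, we find at least $\beta n^{r-1}$ $(r-1)$-cliques in their common neighbourhood. So any two big vertices are joined in $\Gamma$. Each class contains $\eta n/3$ big vertices, so this contradicts (P1). Hence $r=2$. By Claim~\ref{cl:classes}, there are exactly two classes $P,P'$, say with $|P|\le|P'|$.

By~\eqref{eq:many} and~\eqref{eq:few}, all but $O(\sqrt\gamma\,n/\beta)$ big vertices of $P$ have at least $\beta n/2$ neighbours in $P$. By (P1) and the definition of $\Gamma$, there are at most $2\gamma n^3$ paths of length two with one end in each class. So the set $Z$ of big vertices of $P$ with at most $\alpha n$ neighbours in $P'$ has size at least $\eta n/3-\alpha n$. Each $z\in Z$ has degree at least $n/2+C$. Hence it misses at most $\alpha n$ vertices of $P$ and has at least $C$ neighbours in $P'$. A vertex of $P'$ with at least $\eta n$ neighbours in $P$ is joined in $\Gamma$ to all of $Z$, so it is not settled. By (G3), all but $2\sqrt\eta\,n$ vertices of $P'$ therefore have at least $\sqrt\eta\,n/4$ neighbours in $P'$.

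Let $R$ be any set of $O(1)$ vertices. Apply Lemma~\ref{lem:star} to $Z\setminus R$ and $P'\setminus R$, with the uniform probability measure on $V$ and $\Omega_v:=N(v)\cap P'$. In outcome (a), take $t$ of the neighbours of $v$ in $Z\setminus R$, together with $v$ and $t-1$ of their common neighbours in $P\setminus R$. This is a copy of $H=K_{t,t}$ with exactly one vertex in $P'$. In outcome (b), take $v_1,\dots,v_t$, together with $z$ and $t-1$ of their common neighbours in $P'\setminus R$. This is a copy with exactly one vertex in $P$. Repeating this, we find $2h$ disjoint copies, and $h$ of them are of the same kind.
\end{proof}

In the situation of Claim~\ref{cl:two}, the set $U$ from Section~\ref{sec:crown} is empty. We redefine it to be the vertex set of these $h$ copies of $H$.

\subsection{Building an absorbing set}
We return to the general case. For $L\subseteq V$, let $\bi(L):=\sum_{P\in\cP}|L\cap P|\,\be_P$. A \emph{type} is a tuple $\tau=(P_1,\dots,P_r)$ of classes with $P_j=A_j$ for $j\le q$ and $P_i\subseteq D$ for $i>q$. For $\bx\in\mathbb Z^r$, put $\tau(\bx):=\sum_ix_i\be_{P_i}$. The type is \emph{rich} if $P_1\times\dots\times P_r$ contains at least $\gamma n^r$ cliques. Permuting the last $r-q$ entries preserves richness. Every class occurs in a rich type. Indeed, the cliques that meet it have mass at least $\eta^5/2$, while $\phi$ is $\alpha$-spread and there are at most $\eta^{-5r}$ types.

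Identify $V(H)$ with $\{1,\dots,h\}$. A map $f:V(H)\to\cP$ is \emph{robust} if at least $\lambda n^h$ embeddings of $H$ in $G$ send each $i$ into $f(i)$. In this case we also call the vector $\sum_i\be_{f(i)}$ robust. By Lemma~\ref{lem:blow}, $\tau(\bx)$ is robust whenever $\tau$ is rich and $\bx$ is a colour vector.

A vector $\bx\in\mathbb Z^{\cP}$ is \emph{absorbable at cost $p$} if there are at most $p$ rich types $\tau_i$, not necessarily distinct, such that $\bx+\sum_i\tau_i(\bb)$ is a (possibly empty) sum of robust vectors. A sum of absorbable vectors is absorbable, and the costs add.

\begin{claim}\label{cl:absorb}
There is a family of at most $\nu n$ disjoint aligned copies of $B$, with vertex set $W\subseteq V\setminus U$, that has the following property. If $L\subseteq V\setminus W$, $|L|\le\nu^3n$ and $\bi(L)$ is absorbable at cost $\nu^3n$, then $G[W\cup L]$ has a perfect $H$-tiling.
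\end{claim}
\begin{proof}
Let $f$ be robust. Call a sequence $(u_1,\dots,u_i)$ \emph{viable} for $f$ if it begins at least $2^{-i}\lambda n^{h-i}$ of the embeddings counted above. The empty sequence is viable, and a viable sequence of length $h$ is an embedding of $H$. For a viable sequence of length $i<h$, the vertices that extend it to a viable sequence form a subset of $f(i+1)$ of size at least $2^{-i-1}\lambda n\ge\lambda^2n$. Call each such set a \emph{target}.

For a target $X$ in a class $P$, put $X_0:=X$. Let $X_{k+1}$ consist of $X_k$ and all vertices of $P$ with at least $\lambda^3n$ $\Gamma$-neighbours in $X_k$. By (P2), at least $\lambda|P\setminus X_k|$ vertices of $P\setminus X_k$ have at least $\lambda|X_k|\ge\lambda^3n$ $\Gamma$-neighbours in $X_k$. So $|P\setminus X_k|\le(1-\lambda)^kn$. By (P3), once $|P\setminus X_k|\le\lambda n$ we have $X_{k+1}=P$. Hence $X_\ell=P$ for $\ell:=\lceil\lambda^{-2}\rceil$.

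Consider the following $n^{O(1)}$ collections of labelled aligned copies of $B$:
\begin{itemize}
\item[(a)] for each rich type $(P_1,\dots,P_r)$, the copies whose $i$th class lies in $P_i$ for all $i$;
\item[(b)] for each target $X$, each $k<\ell$ and each $v\in X_{k+1}\setminus X_k$, the copies with one class inside $X_k$ and all other classes inside $N(v)$.
\end{itemize}
By Lemma~\ref{lem:blow} and the definition of $\Gamma$, each collection has at least $\lambda^{O(1)}n^b$ members.

Choose $\lfloor\nu n\rfloor$ elements of $V^b$ independently and uniformly. By the inequalities of Chernoff and Markov, with positive probability at least $\lambda^{O(1)}\nu n$ of them lie in each collection and at most $b^2\nu^2n$ pairs of them intersect. Delete all tuples that intersect another, that are not aligned copies of $B$, or that meet $U$. The remaining family has at least $\nu^2n$ members in each collection. Let $W$ be its vertex set.

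Now let $L$ be as in the claim. Using (a), break up at most $\nu^3n$ members of the family and add their vertices to $L$, to obtain a set $L'$ for which $\bi(L')$ is a sum of robust vectors. Partition $L'$ into sets $\{v_1,\dots,v_h\}$, each with a robust map $f$ such that $v_i\in f(i)$ for all $i$. Call the vertices of $L'$ \emph{loose}.

We exchange each such set for a copy of $H$. Suppose that $v_1,\dots,v_{i-1}$ have been exchanged for loose vertices $u_1,\dots,u_{i-1}$ that form a viable sequence, and let $X$ be the corresponding target. By (b), a loose vertex in $X_{k+1}\setminus X_k$ can replace a vertex of $X_k$ in a member of the family that has not yet been touched. This member remains a copy of $B$, and the replaced vertex becomes loose. So in at most $\ell$ steps we exchange $v_i$ for a loose vertex $u_i\in X$. In the end $u_1,\dots,u_h$ span a copy of $H$.

The whole process touches $O(\ell\nu^3n)<\nu^2n$ members of the family, so a suitable untouched member is always available. We obtain a partition of $W\cup L$ into copies of $H$ and of $B$.
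\end{proof}

\subsection{Covering almost all remaining vertices}
Let $V':=V\setminus(U\cup W\cup V_0)$ and $\theta:=2b\nu$, so that $|V'|\ge(1-\theta)n$.

\begin{claim}\label{cl:almost}
$G[V']$ contains disjoint aligned copies of $B$ that cover all but $O(\delta n)$ of its vertices.
\end{claim}
\begin{proof}
Suppose first that we are not in the intermediate case. As $W$ consists of aligned copies of $B$, we have $|A_j\cap V'|=w|V'|\pm O(\zeta n)$. So by (A1), every big $x\in A_j\cap V'$ satisfies $\bar d(x,V')\le(w+\delta)|V'|$. Together with Claim~\ref{cl:nobar} and $\theta\ll\beta$, this verifies the hypothesis of Lemma~\ref{lem:spread}. Hence $V'$ has a $\delta$-spread fractional tiling.

The cliques with two or more entries in $A_j\cap V'\subseteq A^0_j$ have mass $O(\xi_q\delta^{-3r})\le\delta$. As in Claim~\ref{cl:bar}(i), it follows from~\eqref{eq:load} that, apart from mass $O(\delta)$, every clique has exactly one entry in each $A_j$, of weight $w$. After discarding the exceptions and permuting positions, we may assume that all cliques in the support are aligned. Now apply Lemma~\ref{lem:round}.

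In the intermediate case, put $w':=w+\eta/2r$ and $s':=1-(r-1)w'$. Since $\eta$ is small, $b_r/b\le s'\le w'\le b_1/b$. The graph $G$ is a $(w',\eta/2,0)$-graph, and every big $x$ satisfies $\bar d(x,V')\le wn\le w'|V'|$. So Lemma~\ref{lem:spread} gives a $\delta$-spread fractional tiling of $V'$ for the weights $(w'_1,\dots,w'_r):=(w',\dots,w',s')$. The numbers $p_i:=(b_1-bw'_i)/(b_1-b_r)$ are non-negative and sum to $1$. Split the mass of each clique in the proportions $p_1,\dots,p_r$, and in the $i$th piece exchange entries $i$ and $r$. The result is a $\delta$-spread fractional tiling for the weights $b_1/b$ and $b_r/b$, so Lemma~\ref{lem:round} applies. As $q=0$, every copy of $B$ is aligned.
\end{proof}

Let $L$ be the set of vertices of $V\setminus(U\cup W)$ not covered by these copies. Then $|L|=O(\delta n)$ and $h$ divides $|L|$. Each aligned copy of $B$ has $wb$ vertices in each $A_j$. So~\eqref{eq:room} and~\eqref{eq:equal} give, for all $j\le q$,
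\begin{equation}\label{eq:L}
|L\cap A_j|\le w|L|-C/2\quad\text{if }q<r,\qquad|L\cap A_j|=|L|/r\quad\text{if }q=r.
\end{equation}

\subsection{Completing the perfect tiling}
By Claim~\ref{cl:absorb}, it remains to show that $\bi(L)$ is absorbable at cost $O(|\cP|(|L|+1))\le\nu^3n$. (In Case 3 we may first enlarge $L$ slightly.) Let $K_0$ be as in Lemma~\ref{lem:colour}, with $K_0:=0$ in the balanced case.

\begin{claim}\label{cl:type}
Suppose that we are not in the balanced case. Let $\tau$ be rich, and let $\bx\in\mathbb Z^r$ satisfy $h\mid\Sigma\bx$ and $x_j\le w\Sigma\bx-K_0$ for all $j\le q$. Then $\tau(\bx)$ is absorbable at cost $O(1+\|\bx\|_1)$.
\end{claim}
\begin{proof}
Recall that $w=b_1/b$ if $q\ge1$. Adding $\bb^i$ to $\bx$ increases $(b_1/b)\Sigma\bx-x_i$ by $b_1-b_r>0$, and leaves the corresponding quantities for the other coordinates unchanged. So Lemma~\ref{lem:colour} applies to $\bx+N(\bb^{q+1}+\dots+\bb^r)$ for some $N=O(1+\|\bx\|_1)$. For each $i>q$ we have $\tau(\bb^i)=\tau'(\bb)$ for a rich type $\tau'$. The claim follows.
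\end{proof}

\subsubsection{Case 1: $1\le q\le r-1$}
Let $P\subseteq D$ be a class, and consider an integer vector
\[\bx=a\,\be_P+\sum_{j\le q}a_j\be_{A_j}\quad\text{with}\quad h\mid\Sigma\bx\quad\text{and}\quad w\Sigma\bx-a_j\ge K_0\text{ for all }j.\]
Every such $\bx$ is absorbable at cost $O(1+\|\bx\|_1)$. In the critical case, this is Claim~\ref{cl:type} for a rich type containing $P$. In the balanced case, Claim~\ref{cl:big} shows that $\tau:=(A_1,\dots,A_q,P,\dots,P)$ is rich. With Lemma~\ref{lem:blow}, it also shows that $\tau(\bb)$ and $\tau(\bb)+\be_P-\be_{A_j}$ are robust. So $\pm\tau(\bb)$ and $\be_P-\be_{A_j}$ are absorbable at cost $1$, and we can write
\[\bx=\frac{\Sigma\bx}{h}\,\tau(\bb)+\sum_{j\le q}(w\Sigma\bx-a_j)(\be_P-\be_{A_j}).\]

We now split $\bi(L)$ into vectors of this form. Fix a class $P_0\subseteq D$, and put $K_1:=(K_0+2h)/s$. For each other class $P\subseteq D$, take $a:=|L\cap P|$. Choose integers $a_j$ within $h$ of $wa/(1-qw)-K_1$ such that $h$ divides $a+\sum_ja_j$. The resulting vector $\bx^P$ satisfies
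\[w\Sigma\bx^P-a_j=(1-qw)K_1\pm2h.\]
This quantity is at least $K_0$, and it is $O(1)$. The remainder $\bx^{P_0}:=\bi(L)-\sum_{P\ne P_0}\bx^P$ is supported on $P_0,A_1,\dots,A_q$, and its coordinate sum is divisible by $h$. By~\eqref{eq:L} and Claim~\ref{cl:classes}, its coordinates $a_j$ satisfy
\[w\Sigma\bx^{P_0}-a_j\ge C/2-O(\log(1/\eta))\ge K_0.\]
Hence $\bi(L)$ is absorbable at the required cost.

\subsubsection{Case 2: $q=0$, and the critical or intermediate case}
By Claim~\ref{cl:type}, each $h\be_P$ is absorbable at cost $O(1)$. So is $\be_P-\be_{P'}$ whenever $P$ and $P'$ occur together in a rich type. For any class $P_0$ we have
\[\bi(L)=|L|\,\be_{P_0}+\sum_P|L\cap P|(\be_P-\be_{P_0}).\]
So it suffices to show that every $\be_P-\be_{P_0}$ is absorbable at cost $O(|\cP|)$.

Suppose that $r\ge3$. It is enough to show that, for every partition of $V$ into two non-empty unions of classes $X$ and $X'$, some rich type has a class in each. Assume that $|X|\le|X'|$. Since $w\le(1-s)/2$, each big vertex of $X$ has at least $sn/2$ neighbours in $X'$. By (G1) and (G3), every vertex has at least $\eta n$ big neighbours. So either $X$ contains at least $\eta n/2$ big vertices, or each vertex of $X$ has at least $\eta n/2$ big neighbours in $X'$. In both cases at least $\eta^7n^2$ edges between $X$ and $X'$ have a big endpoint. By Claim~\ref{cl:edge}, at least $\eta^{r+5}n^r$ cliques meet both sets. At least $\gamma n^r$ of them have the same type, as required.

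Suppose that $r=2$. Let $\tau$ and $\tau_0$ be rich types containing $P$ and $P_0$ respectively. Consider a component of $H$, of order $t'$. Place its two sides in the two entries of $\tau$, and place the rest of $H$ in $\tau_0$ in the same way. By Lemma~\ref{lem:blow}, this gives a robust vector $\tau(\by)+\tau_0(\by_0)$ with $\Sigma\by=t'$ and $\Sigma\by_0=h-t'$. Subtracting it from $t'(\be_P-\be_{P_0})$ leaves a vector $\tau(\bx)+\tau_0(\bx_0)$ with $\Sigma\bx=0$ and $\Sigma\bx_0=-h$. So $t'(\be_P-\be_{P_0})$ is absorbable at cost $O(1)$, by Claim~\ref{cl:type}. By symmetry, so is its negative. Since $\hcf_c(H)=1$, the same holds for $\be_P-\be_{P_0}$.

\subsubsection{Case 3: $q\in\{0,r\}$, and the balanced case}
If $q=r$, or if $q=0$ and $|\cP|=1$, then there is only one type $\tau$, and it is rich. Using~\eqref{eq:L} when $q=r$, we see that $\bi(L)=(|L|/h)\tau(\bb)$. This is a sum of robust vectors.

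Otherwise we are in the situation of Claim~\ref{cl:two}, with two classes $P$ and $P'$. The set $U$ consists of $h$ copies of $H$, each with exactly one vertex in $P$, say. Move fewer than $h$ of these copies from $U$ to $L$, so that $h$ divides $|L\cap P|$. Then $h$ also divides $|L\cap P'|$. By Claim~\ref{cl:big} and Lemma~\ref{lem:blow}, both $h\be_P$ and $h\be_{P'}$ are robust. So again $\bi(L)$ is a sum of robust vectors.

\medskip
In every case, $G[W\cup L]$ has a perfect $H$-tiling by Claim~\ref{cl:absorb}. The rest of $G$ is partitioned into the copies of $B$ in $U$ and those from Claim~\ref{cl:almost}, and $B$ has a perfect $H$-tiling. This proves Theorem~\ref{thm:main}.\qed

\end{document}
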